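\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\acts}{\curvearrowright}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Schmidt property]{A short proof that groups with infinite AC-center have the Schmidt property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kida and Tucker-Drob that a countable group has the Schmidt property whenever its AC-center is infinite.
Apart from textbook facts, the proof uses only the Ornstein-Weiss theorem, and even this is not needed for groups with infinite FC-center.
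\end{abstract}

\maketitle


\section{Introduction}\label{sec-intro}

Consider a countable group $G$ and a probability-measure-preserving (p.m.p.) action $G\acts (X,\mu)$ on a standard probability space.
Its \textit{full group} consists of the Borel automorphisms of $X$ that keep almost every point in its own orbit.
A sequence $(T_n)$ in the full group is \textit{central} if $\mu(\{\, x\mid T_nSx\neq ST_nx\,\})\to 0$ for each $S$ in the full group.
The group $G$ has the \textit{Schmidt property} if some free ergodic p.m.p.\ action of $G$ has a central sequence with $\mu(\{\, x\mid T_nx\neq x\,\})\to 1$.
Such a group is inner amenable (\cite[p.113]{js}), and Schmidt \cite[Problem 4.6]{sch} asked whether all inner amenable groups have this property.

Two algebraic sources of inner amenability are the FC-center and the AC-center.
The \textit{FC-center} of $G$ is the subgroup formed by the elements $g$ whose conjugacy class $g^G$ is finite.
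The \textit{AC-center}, introduced by Tucker-Drob \cite{td}, is the larger subgroup formed by the elements $g$ for which $G/C_G(g^G)$ is amenable, where $C_G(\cdot)$ denotes the centralizer in $G$.
The purpose of this note is to give a short proof of the following result.

\begin{thm}[Kida and Tucker-Drob {\cite[Theorem 1.1]{ktd-fc}}]\label{thm-main}
If the AC-center of a countable group $G$ is infinite, then $G$ has the Schmidt property.
\end{thm}

As observed in \cite[Corollary 1.2]{ktd-fc}, this answers Schmidt's question for groups with property (T).

The original proof has two halves.
For groups with infinite FC-center, it offers two constructions.
One (\cite[Sections 2--5]{ktd-fc}) combines an analysis of periodic points of central sequences with groupoid extensions and a division into three cases.
The other (\cite[Section 6]{ktd-fc}) is shorter: it takes an ultraproduct of actions built by co-induction and induction, selects a separable quotient, and then verifies that enough freeness survives in that quotient.
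The groups that remain are split into two further cases in \cite[Subsection 3.1]{ktd-fc}.
These are settled by quoting from \cite{td} a theorem on stable groups (Theorem 18) and the construction in the proof of Theorem 15.
We replace both halves, and assume no result from \cite{ktd-fc} or \cite{td}.

\medskip

\noindent \textbf{A summary of the proof.}
Suppose that the FC-center is infinite.
Take an infinite abelian subgroup $B$ of it and an embedding $\beta$ of $B$ into the compact group $K=(\R/\Z)^\N$.
There is a random embedding $x\colon B\to G$ whose law is invariant under conjugation.
Given $x$, choose $f\colon G\to K$ uniformly at random subject to
\[f(g\,x(b))=f(g)+\beta(b)\quad \text{for all}\ g\in G\ \text{and}\ b\in B.\]
The group $G$ acts on the pairs $(x,f)$ by conjugating $x$ and shifting $f$.
This action is free because $f$ is almost surely injective.
Applying the element $x(b)$ to $(x,f)$ merely adds the constant $\beta(b)$ to $f$.
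This transformation lies in the full group, commutes with $G$, and tends to the identity as $\beta(b)\to 0$.
So we have a central sequence.

Proposition \ref{prop-free} carries out this construction with the subgroups $x(B)$ replaced by any subgroupoid of a translation groupoid.
In that form it also covers the remaining groups, which have an infinite normal subgroup $M$ with $G/C_G(M)$ amenable.
For them, its hypothesis follows from hyperfiniteness and Poincar\'e recurrence, whether the center of $M$ is finite or infinite.

\medskip

\noindent \textbf{Relation to earlier constructions.}
The subgroup $B$, its embedding into a compact group, and the use of conjugates of elements of $B$ all come from \cite[Section 6]{ktd-fc}.
Central sequences made from finite conjugacy classes go back to Popa-Vaes \cite[Theorem 6.4]{pv}.
The extension in Proposition \ref{prop-free} is a concrete instance of the co-induction in \cite[Subsection 2.3]{ktd-fc}, and the lifting of the sequence is a pointwise version of \cite[Proposition 2.4]{ktd-fc}.
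For central subgroups, this device appears in the proof of \cite[Theorem 15]{td} and in \cite[Example 8.8]{ktd-ia}.
The idea of using hyperfiniteness of an amenable quotient to make a sequence asymptotically commute with all of $G$ is borrowed from the extension theorem \cite[Theorem 17]{td}.

The simplification lies in what we co-induce from.
In the first case it is the random subgroup $x(B)$ itself, which gives freeness at once and makes the ultraproduct unnecessary.
In the second case it is a $K$-valued cocycle for the action of $M$, and recurrence for this cocycle takes the place of the theory of stable actions.

\medskip

\noindent \textbf{Organization and conventions.}
Section \ref{sec-cent} contains the criterion for the Schmidt property.
We apply it to groups with infinite FC-center in Section \ref{sec-fc}, and finish the proof of Theorem \ref{thm-main} in Section \ref{sec-ac}.

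From now on, all p.m.p.\ actions are actions by homeomorphisms of compact metric spaces.
We discard invariant null sets without further mention, and ``free'' means essentially free.
The group $K=(\R/\Z)^\N$ is written additively and carries a compatible invariant metric, with $|k|$ the distance from $k$ to $0$.
Every countable abelian group embeds into $K$, since countably many characters separate its points.


\section{Central sequences and free extensions}\label{sec-cent}

\subsection{Admissible sequences}

Let $G\acts (X,\mu)$ be a p.m.p.\ action of a countable group.
We call a sequence of Borel maps $t_n\colon X\to G\setminus\{e\}$ \textit{admissible} if each map $T_n\colon x\mapsto t_n(x)x$ is a bijection of $X$ and, for almost every $x\in X$,
\begin{enumerate}
\item[(a)] for each $g\in G$, we have $t_n(gx)=gt_n(x)g^{-1}$ for all sufficiently large $n$, and
\item[(b)] $T_nx\to x$ as $n\to\infty$.
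\end{enumerate}
If the action is not free, then $T_n$ may well be the identity.
The next lemma is a form of a standard fact (cf.\ \cite[Remark 3.3]{js} and \cite[Lemma 2.2]{ktd-fc}).

\begin{lem}\label{lem-central}
If a free p.m.p.\ action $G\acts (X,\mu)$ has an admissible sequence, then $G$ has the Schmidt property.
\end{lem}

\begin{proof}
Choose an invariant conull Borel set on which the action is free, the maps $T_n$ are bijective, and conditions (a) and (b) hold everywhere.
By the ergodic decomposition, this set is conull for some ergodic invariant probability measure.
We may therefore assume that $\mu$ is ergodic.

Each $T_n$ belongs to the full group and thus preserves $\mu$.
It has no fixed point since $t_n(x)\neq e$.
By (b), we have $\Vert \varphi\circ T_n-\varphi\Vert_1\to 0$ for every continuous function $\varphi$, and by density for every $\varphi\in L^1(X,\mu)$.

Let $S$ be in the full group and write $Sx=s(x)x$ with $s\colon X\to G$ Borel.
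Taking for $\varphi$ the indicator functions of the level sets of $s$, we see that the equation $s(T_nx)=s(x)$ holds on a set whose measure tends to $1$.
By (a), so does the equation $t_n(Sx)=s(x)t_n(x)s(x)^{-1}$.
Where both hold, we have $T_nSx=s(x)t_n(x)x=ST_nx$.
Hence $(T_n)$ is central.
\end{proof}

\subsection{Construction of a free extension}

The \textit{translation groupoid} of an action $G\acts X$ is the set $G\times X$ with product $(h,gx)(g,x)=(hg,x)$ and inverse $(g,x)^{-1}=(g^{-1},gx)$.
A \textit{subgroupoid} is a subset $\calh$ which contains $\{e\}\times X$ and is closed under these operations.
A \textit{cocycle} $c\colon \calh\to K$ is a map such that $c(hg,x)=c(h,gx)+c(g,x)$ whenever $(h,gx),(g,x)\in\calh$.

\begin{prop}\label{prop-free}
Let $G\acts (X,\mu)$ be a p.m.p.\ action with an admissible sequence $(t_n)$.
Let $\calh\subset G\times X$ be a Borel subgroupoid and $c\colon\calh\to K$ a Borel cocycle.
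Suppose that for almost every $x\in X$,
\begin{enumerate}
\item[(i)] if $(g,x)\in\calh$, $gx=x$ and $g\neq e$, then $c(g,x)\neq 0$, and
\item[(ii)] $(t_n(x),x)\in\calh$ for all $n$, and $c(t_n(x),x)\to 0$.
\end{enumerate}
Then $G$ has the Schmidt property.
\end{prop}

\begin{proof}
Let $G$ act on $K^G$ by $(sf)(g)=f(gs)$, and on $X\times K^G$ diagonally.
For $x\in X$, we set
\[Y_x=\{\, f\in K^G\mid f(hg)=f(g)+c(h,gx)\ \text{whenever}\ (h,gx)\in\calh\,\}.\]
Declaring $g\sim_x hg$ when $(h,gx)\in\calh$ defines an equivalence relation on $G$.
By the cocycle identity, an element of $Y_x$ can be prescribed arbitrarily at one representative of each class, and it is then determined.
Thus $Y_x$ is a coset of the compact subgroup of $K^G$ formed by the functions that are constant on each class.
Let $\nu_x$ be the Haar probability measure on this coset.
Under $\nu_x$, the values of $f$ at inequivalent elements are independent and uniformly distributed in $K$.
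The map $x\mapsto\nu_x$ is Borel, as one sees by representing each class by its first element in a fixed enumeration of $G$.

Each $s\in G$ acts on $K^G$ as a continuous group automorphism which carries $Y_x$ onto $Y_{sx}$, and hence $\nu_x$ to $\nu_{sx}$.
Therefore the measure $\nu=\int_X\delta_x\times\nu_x\,d\mu(x)$ on $X\times K^G$ is $G$-invariant.

The action is free with respect to $\nu$.
Indeed, if $s\neq e$ fixes $(x,f)$, then $sx=x$ and $f(s)=f(e)$.
When $(s,x)\in\calh$, this is impossible for $f\in Y_x$, because $f(s)-f(e)=c(s,x)\neq 0$ by (i).
When $(s,x)\notin\calh$, the values $f(s)$ and $f(e)$ are independent and uniform, so they differ $\nu_x$-almost surely.

Finally, regard $t_n$ as a function of $(x,f)\in X\times K^G$.
The map $(x,f)\mapsto (T_nx,t_n(x)f)$ is a bijection, and condition (a) persists.
For $\nu$-almost every $(x,f)$ and each $g\in G$, conditions (a) and (ii) give, for all large $n$,
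\[(t_n(x)f)(g)=f(gt_n(x))=f(t_n(gx)g)=f(g)+c(t_n(gx),gx).\]
The last term tends to $0$, so $t_n(x)f\to f$.
Thus condition (b) persists too, and Lemma \ref{lem-central} applies.
\end{proof}


\section{Groups with infinite FC-center}\label{sec-fc}

\begin{thm}\label{thm-fc}
If the FC-center of a countable group $G$ is infinite, then $G$ has the Schmidt property.
\end{thm}

\begin{proof}
Let $B$ be a maximal abelian subgroup of the FC-center.
Then $B$ is its own centralizer in the FC-center.
It is infinite, since otherwise this centralizer would have finite index in an infinite group.
Fix an embedding $\beta\colon B\to K$.
An infinite subgroup of a compact group is not discrete, so there are $b_n\in B\setminus\{e\}$ with $\beta(b_n)\to 0$.

Let $X$ be the set of injective homomorphisms $x\colon B\to G$ such that $x(b)\in b^G$ for all $b\in B$.
It contains the inclusion map and is closed in the product $\prod_{b\in B}b^G$ of finite sets, so it is non-empty and compact.
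Let $G$ act on $X$ by $(gx)(b)=gx(b)g^{-1}$.
If $a_1,a_2,\ldots$ enumerates $B$, then this action preserves the compatible metric $d(x,y)=\sum_{x(a_i)\neq y(a_i)}2^{-i}$.
The isometry group of $X$ is compact, and pushing its Haar measure forward to an orbit gives a $G$-invariant probability measure $\mu$ on $X$.

Since $B$ is abelian, the subgroup $x(B)$ fixes the point $x$.
Hence
\[\calh=\{\,(x(b),x)\mid b\in B,\ x\in X\,\}\]
is a Borel subgroupoid.
As each $x$ is injective, the formula $c(x(b),x)=\beta(b)$ defines a Borel cocycle on $\calh$, and as $\beta$ is injective, it satisfies condition (i) in Proposition \ref{prop-free}.
We set $t_n(x)=x(b_n)\neq e$.
Then $t_n(gx)=gt_n(x)g^{-1}$ and $T_n$ is the identity, so $(t_n)$ is admissible.
Condition (ii) holds because $c(t_n(x),x)=\beta(b_n)\to 0$.
Proposition \ref{prop-free} now gives the result.
\end{proof}

Although it is not needed for Theorem \ref{thm-main}, we also recover a result which was obtained in \cite{ktd-fc} only through the longer of the two constructions.

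\begin{cor}[{\cite[Theorem 1.5]{ktd-fc}}]
Let $(g_n)$ be a sequence of distinct elements of a countable group $G$ such that each element of $G$ commutes with all but finitely many $g_n$.
Then $G$ has the Schmidt property.
\end{cor}

\begin{proof}
Passing to a subsequence, we may assume that the $g_n$ lie in an abelian subgroup $B$.
Fix an embedding $\beta\colon B\to K$ and pass to a further subsequence along which $\beta(g_n)$ converges.
Apply Proposition \ref{prop-free} with $X$ a point, $\calh=B$, $c=\beta$ and $t_n=g_{n+1}g_n^{-1}$.
\end{proof}


\section{Groups with infinite AC-center}\label{sec-ac}

The groups not covered by Theorem \ref{thm-fc} will be handled by the following:

\begin{thm}\label{thm-normal}
Let $G$ be a countable group with an infinite normal subgroup $M$ such that $Q=G/C_G(M)$ is amenable.
Then $G$ has the Schmidt property.
\end{thm}

We first fix notation and prove two lemmas.
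Let $G$ act through $Q$ on the Bernoulli shift $(X,\mu)=([0,1],\mathrm{Leb})^Q$, and let $d$ be a compatible metric on $X$.
The coordinates of almost every point are distinct.
So we may assume that every point has stabilizer $C_G(M)$ in $G$, and hence that its stabilizer in $M$ is the center $Z$ of $M$.

The Ornstein-Weiss theorem (\cite{ow}, see also \cite{cfw}) states that, off an invariant null set, the orbit equivalence relation of a p.m.p.\ action of a countable amenable group is an increasing union of Borel equivalence relations with finite classes.
Let $\calr_0\subset\calr_1\subset\cdots$ be such relations for $Q\acts (X,\mu)$, with $\calr_0$ the equality relation.
We also fix a Borel linear order on $X$.

\subsection{A cocycle and its recurrence}

The first lemma is a case of the classical vanishing of second cohomology for hyperfinite relations (cf.\ \cite{fm}), and we prove it directly.

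\begin{lem}\label{lem-cocycle}
There is a Borel cocycle $c\colon M\times X\to K$ such that $c(z,x)\neq 0$ for all $z\in Z\setminus\{e\}$ and $x\in X$.
\end{lem}

\begin{proof}
Let $\rho_n(x)$ be the least point of $Mx$ in the $\calr_n$-class of $x$, and choose Borel maps $a_n\colon X\to M$ with $a_n(x)x=\rho_n(x)$.
We set
\[w_0(x)=e\quad\text{and}\quad w_{n+1}(x)=a_{n+1}(\rho_n(x))\,w_n(x).\]
Since $\rho_{n+1}\circ\rho_n=\rho_{n+1}$, we have $w_n(x)x=\rho_n(x)$ for all $n$.

Let $m\in M$ and $x\in X$.
For all large $n$, we have $\rho_n(mx)=\rho_n(x)$.
The element $w_n(mx)\,m\,w_n(x)^{-1}$ of $M$ then fixes $\rho_n(x)$ and so lies in $Z$.
Passing from $n$ to $n+1$ conjugates it by $a_{n+1}(\rho_n(x))\in M$ and therefore does not change it.
Fixing an embedding $\beta\colon Z\to K$, we can thus define
\[c(m,x)=\beta\bigl(w_n(mx)\,m\,w_n(x)^{-1}\bigr)\quad\text{for all large}\ n.\]
The cocycle identity is immediate from this formula, and $c(z,x)=\beta(z)$ for $z\in Z$.
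\end{proof}

We fix such a cocycle $c$.

\begin{lem}\label{lem-rec}
Let $D\subset X$ be a Borel set, $F\subset G$ a finite set, and $\ve>0$.
Then, up to a null set, there is a Borel map $t\colon D\to M\setminus\{e\}$ such that $x\mapsto t(x)x$ is a bijection of $D$ and each pair $(m,x)=(t(x),x)$ satisfies
\begin{equation}\label{eq-small}
d(gmx,gx)<\ve\quad\text{and}\quad |c(gmg^{-1},gx)|<\ve\quad\text{for all}\ g\in F.
\end{equation}
\end{lem}

\begin{proof}
The conclusion passes to countable disjoint unions of sets $D$.
By exhaustion, it is enough to show that each non-null Borel set $A$ has a non-null Borel subset for which the conclusion holds.
Shrinking $A$, we may assume that $gA$ has diameter less than $\ve$ for all $g\in F$.
Let $U\subset K$ be a non-empty open set of diameter less than $\ve$.

For each $g\in F$, the map $(m,x)\mapsto c(gmg^{-1},gx)$ is a cocycle on $M\times X$.
Hence $M$ acts on $X\times K^F$ by
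\[m\bigl(x,(k_g)_{g\in F}\bigr)=\bigl(mx,(k_g+c(gmg^{-1},gx))_{g\in F}\bigr),\]
preserving the product of $\mu$ and the Haar probability measure.
The set $W=A\times U^F$ is non-null and $M$ is infinite, so $W\cap m^{-1}W$ is non-null for some $m\in M\setminus\{e\}$.
It follows that the set $A'$ of all $x\in A\cap m^{-1}A$ for which $(m,x)$ satisfies \eqref{eq-small} is non-null.

If $m\in Z$, then $m$ fixes every point of $X$, and we set $t=m$ on $A'$.
Otherwise $m$ fixes no point, and we can shrink $A'$ to a non-null set disjoint from its image under $m$.
We then set $t=m$ on $A'$ and $t=m^{-1}$ on $mA'$.
This works on $A'\cup mA'\subset A$, because \eqref{eq-small} for $(m,x)$ implies \eqref{eq-small} for its inverse $(m^{-1},mx)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm-normal}]
Fix $n\geq 1$.
For each point $x$ which is least in its $\calr_n$-class, choose in a Borel way a finite set $F\subset G$ such that $g\mapsto gx$ maps $F$ bijectively onto that class.
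Let $D_F$ be the set of points for which $F$ is chosen.
This gives a countable Borel partition
\[X=\bigsqcup_F\,\bigsqcup_{g\in F}gD_F.\]
Let $t_F\colon D_F\to M\setminus\{e\}$ be given by Lemma \ref{lem-rec} for $D_F$, $F$ and $\ve=1/n$.
We define $t_n\colon X\to M\setminus\{e\}$ by
\[t_n(gx)=gt_F(x)g^{-1}\quad\text{for}\ x\in D_F\ \text{and}\ g\in F.\]
Then $T_n(gx)=gt_F(x)x$, so $T_n$ maps each set $gD_F$ bijectively onto itself.
By \eqref{eq-small}, for almost every $y\in X$, we have
\begin{equation}\label{eq-tn}
d(T_ny,y)<1/n\quad\text{and}\quad |c(t_n(y),y)|<1/n.
\end{equation}

To check condition (a), let $y\in X$ and $s\in G$.
For all large $n$, the points $y$ and $sy$ are $\calr_n$-equivalent, so that $y=gx$ and $sy=hx$ for some $F$, $x\in D_F$ and $g,h\in F$.
The element $h^{-1}sg$ fixes $x$ and hence centralizes $M$.
Therefore
\[t_n(sy)=ht_F(x)h^{-1}=sg\,t_F(x)\,(sg)^{-1}=st_n(y)s^{-1}.\]
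Together with the first inequality in \eqref{eq-tn}, this shows that $(t_n)$ is admissible.
We now apply Proposition \ref{prop-free} with $\calh=M\times X$.
Condition (i) holds by Lemma \ref{lem-cocycle}, since all stabilizers in $M$ are equal to $Z$, and condition (ii) holds by the second inequality in \eqref{eq-tn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If the FC-center of $G$ is infinite, then Theorem \ref{thm-fc} applies.
Otherwise the AC-center contains an element $g$ whose conjugacy class is infinite.
This class generates an infinite normal subgroup $M$, and $G/C_G(M)=G/C_G(g^G)$ is amenable.
Thus Theorem \ref{thm-normal} applies.
\end{proof}


\end{document}
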